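\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\SVP}{\mathrm{SVP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmin}{argmin}
\allowdisplaybreaks

\title{Support Vector Proliferation in High-Dimensional\\ Linear Classification with General Norms}
\author{Claude}
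\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when every training sample is a support vector of the maximum margin
classifier, so that this classifier equals the minimum norm interpolator of the
labels. For the Euclidean norm and isotropic Gaussian covariates, the threshold
dimension is known to be $p=2n\log n$. Ardeshir, Sanford and Hsu conjectured a much
larger threshold for the $\ell_1$ norm. We determine the probability of the event for
every norm and every Gaussian covariance. For $\ell_1$, the threshold is
$n^3/\sqrt{\log n}$ and it is coarse: at $p\sim xn^3/\sqrt{\log n}$ the probability
tends to $\exp(-(8\pi e^3)^{-1/4}x^{-1/2})$. For $\ell_q$ with $q>1$ we find the sharp
threshold with its constant. For every norm with enough symmetries, a dimension
polynomial in $n$ suffices. The proofs apply the convex Gaussian minimax theorem
(CGMT) to the dual vector of the interpolator, and use a basis-free variance
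inequality for gradients of convex functions.
\end{abstract}

\maketitle

\section{Introduction}

We consider linear classification from $n$ observations
$(X_i,Y_i)\in\R^p\times\{-1,1\}$ with Gaussian covariates and $p>n$. A norm
$\|\cdot\|$ on $\R^p$ defines the hard-margin support vector machine (SVM) and the
minimum norm interpolator:
\begin{align}
 &\min_\theta\|\theta\|\quad\text{subject to}\quad
   Y_i\langle X_i,\theta\rangle\ge1,\quad i=1,\dots,n,\label{eq:svm}\\
 &\min_\theta\|\theta\|\quad\text{subject to}\quad
   Y_i\langle X_i,\theta\rangle=1,\quad i=1,\dots,n.\label{eq:mni}
\end{align}
When the two problems have the same solutions, every sample lies on the margin. This
event is called \emph{support vector proliferation} (SVP). We ask how large $p$ must be
for it to occur.

Proliferation connects classification with regression in over-parameterized models.
Under SVP, maximizing the margin and fitting the labels by least squares give the same
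predictor, so results on interpolation transfer to the SVM. This route was opened by
Muthukumar et al.\ \cite{MNS} and has been used to prove benign overfitting in several
classification models \cite{CGB,WMT}.

The Euclidean norm has been studied closely. Hsu, Muthukumar and Xu \cite{HMX} proved
that an effective dimension of order $n\log n$ suffices. Ardeshir, Sanford and Hsu
\cite{ASH} proved a lower bound of the same order, and located a sharp transition at
$p=2n\log n$ for isotropic Gaussian covariates. These proofs use the closed form of the
interpolator.

Other norms arise from other training algorithms \cite{GLSS}. In particular, boosting
leads to the $\ell_1$ norm \cite{RZH}. On the basis of simulations, Ardeshir et al.\
\cite{ASH} conjectured that the $\ell_1$ transition occurs at a dimension much larger
than $n\log n$, and they raised the question for general $\ell_q$ norms. Since then,
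much has been learned about the \emph{risk} of non-Euclidean estimators. Wang,
Donhauser and Yang \cite{WDY} found the leading term for the $\ell_1$ interpolator, and
Kur and Pathak \cite{KP} found the next one. Risk bounds for $\ell_q$ and general norms
appear in \cite{KZSS,DRSY,ALSS,BS}, and for the $\ell_1$ SVM in \cite{LS,SDY}. A risk
bound does not decide SVP, which depends on the signs of all $n$ Lagrange multipliers.
To our knowledge, even the polynomial order of the $\ell_1$ threshold has remained
unknown.

This study settles the question, with three results. (i) We give a formula for the
probability of SVP that holds uniformly over all norms, covariance matrices and
dimensions $p>n$. A version of it allows the labels to depend on the covariates.
(ii) We evaluate the formula for all $\ell_q$ norms. The $\ell_1$ threshold is
$n^3/\sqrt{\log n}$, and we find the limiting probability throughout the transition.
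For each $q\in(1,\infty]$ the threshold is $2c_qn\log n$ with an explicit constant
$c_q$. (iii) For independent labels, we show that no norm proliferates before
$2n\log n$, and that every norm with enough symmetries proliferates once
$p\ge n^{C_0}$, where $C_0$ is an absolute constant.

These results have two implications. (i) The growth conjectured in \cite{ASH} is
correct, but the $\ell_1$ transition is not sharp: no constant factor in $p$ takes the
limiting probability from zero to one. (ii) The agreement of classification and
regression in polynomial dimension requires neither an inner product nor smoothness nor
uniform convexity of the norm.

Our method starts from the treatment of correlated noise by Tsuda and Imaizumi
\cite{TI}, which builds on Koehler et al.\ \cite{KZSS}. They condition on the part of
the covariates that is related to the noise and keep its coefficients as extra variables
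in CGMT. They then use the comparison twice, to bound the norm of the interpolator and to
control all interpolators of that norm. We treat the labels in the same way. We add a
comparison for the \emph{dual} vector, and pass from Euclidean control of that vector to
its individual coordinates by rotation invariance. Result (iii) also needs a logarithmic
improvement of the Gaussian Poincar\'e inequality, which we prove in
Theorem~\ref{thm:var}.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix,
and $\|\cdot\|_*$ for the dual of $\|\cdot\|$. The standard normal distribution function
is $\Phi$, and $\bar\Phi=1-\Phi$. The effective rank of a positive semidefinite matrix is
$R(A)=(\tr A)^2/\tr A^2$. The letter $C$ denotes absolute constants. An event holds
\emph{with high probability} (w.h.p.) if its probability is at least $1-\delta_n$ for a
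sequence $\delta_n\to0$ depending only on $n$. In the proofs, $n$ is large.

\subsection{Paper Organization}
Section~\ref{sec:prelim} gives the setting. Section~\ref{sec:general} states the formulas
for a general norm. Section~\ref{sec:lq} treats $\ell_q$ norms, and
Section~\ref{sec:sym} treats norms with symmetries. Section~\ref{sec:outline} explains
the argument, and Section~\ref{sec:disc} concludes. The complete proofs are in the
appendix.

\section{Preliminary}\label{sec:prelim}

\subsection{Setting}
Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)$. Write
$\bX\in\R^{n\times p}$ and $\bY\in\{-1,1\}^n$ for the design matrix and the label vector.
The following assumptions are in force throughout.

\begin{assumption}[Gaussianity]
$p>n$ and $X\sim N(0,\Sigma)$ with $\Sigma$ positive definite.
\end{assumption}

\begin{assumption}[Single index]
The conditional law of $Y$ given $X$ depends on $X$ only through one linear form.
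\end{assumption}

The link function is arbitrary, so logistic, probit and noiseless labels are included.
We say that the labels are \emph{independent} if $Y$ is independent of $X$. In that case
the vectors $Y_iX_i$ are i.i.d.\ $N(0,\Sigma)$, exactly as they are for deterministic
labels. The norm, $p$, $\Sigma$ and the link may all change with $n$.

\subsection{Support Vector Proliferation}

\begin{definition}[Proliferation]
$\SVP$ is the event that \eqref{eq:svm} and \eqref{eq:mni} have the same set of solutions.
\end{definition}

Almost surely $\bX$ has rank $n$, and then $V(y)=\min\{\|\theta\|:\bX\theta=y\}$ is a norm
on $\R^n$. The next lemma extends the sign criterion of \cite{HMX,ASH}.

\begin{lemma}[Dual criterion]\label{lem:dual}
Let $n\ge2$. Almost surely $V$ is differentiable at $\bY$. The dual vector
$u=\nabla V(\bY)$ satisfies $\|\bX^\top u\|_*\le1$ and $\langle u,\bY\rangle=V(\bY)$, and
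\[
 \{\min_iY_iu_i>0\}\subset\SVP\subset\{\min_iY_iu_i\ge0\}.
\]
\end{lemma}

\subsection{Measure for Margin Exceedance}
For $\theta\in\R^p$ and $\eta\in\R$, define
\[
 L(\theta)=\E(Y-\langle X,\theta\rangle)^2,\qquad
 \pi_\eta(\theta)=\Pr\bigl(Y\langle X,\theta\rangle>1+\eta\sqrt{L(\theta)}\bigr).
\]
Thus $\pi_0(\theta)$ is the probability that a new sample falls beyond the margin of
$\theta$.

\section{Probability Analysis: General Norm}\label{sec:general}

\subsection{Result 1: Probability of Proliferation}

\begin{theorem}[Single-index labels]\label{thm:general}
There is a sequence $\delta_n\to0$, depending only on $n$, with the following property.
Put $\eta=n^{-1/10}$. For every norm, with probability at least $1-\delta_n$, every
solution $\hat\theta$ of \eqref{eq:mni} satisfies
\[
 \bigl(1-\pi_{-\eta}(\hat\theta)\bigr)^n-\delta_n\le\Pr(\SVP)\le
 \bigl(1-\pi_{\eta}(\hat\theta)\bigr)^n+\delta_n .
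\]
\end{theorem}

Up to a vanishing shift of the margin, SVP is therefore as likely as the event that none
of $n$ new samples falls beyond the margin of the interpolator.

\begin{remark}[Relation to benign overfitting]
Let $\theta_L$ minimize $L$. Suppose that the law of $Y\langle X,\theta_L\rangle$ is fixed
and gives positive mass to $(1,\infty)$, as in a logistic model with a fixed nonzero
signal strength. If $L(\hat\theta)-L(\theta_L)\to0$ in probability, then
$\pi_\eta(\hat\theta)$ stays away from zero, and $\Pr(\SVP)\to0$. In such models,
consistency for the squared loss excludes proliferation.
\end{remark}

\subsection{Result 2: Deterministic Formula}
For independent labels, one number determines the probability. With $H\sim N(0,I_p)$ and
$\lambda>0$, let
\[
 w_\lambda(H)=\argmin_{w\in\R^p}\bigl\{|w-H|^2+\lambda\|\Sigma^{-1/2}w\|^2\bigr\}.
\]

\begin{definition}[Noise ratio]\label{def:kappa}
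Choose $\lambda$ such that $\E\langle H,w_\lambda(H)\rangle=n$, and set
\[
 \kappa=\frac1n\E|w_\lambda(H)|^2,\qquad A=\E\bigl[w_\lambda(H)H^\top\bigr].
\]
\end{definition}

Such a $\lambda$ exists and $0<\kappa<1$; see Appendix~\ref{app:prob}.

\begin{theorem}[Independent labels]\label{thm:indep}
There is a sequence $\delta_n\to0$, depending only on $n$, such that for independent
labels, every norm and every $\Sigma$,
\[
 \Bigl|\Pr(\SVP)-\Phi\bigl(\sqrt{1/\kappa-1}\bigr)^n\Bigr|\le\delta_n .
\]
\end{theorem}

The estimate $\bar\Phi(b)\sim e^{-b^2/2}/(\sqrt{2\pi}\,b)$ gives the following criterion.

\begin{corollary}\label{cor:criterion}
For independent labels, $\Pr(\SVP)\to1$ if $\limsup2\kappa\log n<1$, and
$\Pr(\SVP)\to0$ if $\liminf2\kappa\log n>1$.
\end{corollary}

\begin{example}[Euclidean norm]
Let $\nu_j$ be the eigenvalues of $\Sigma$. Then $w_\lambda(H)=\Sigma(\Sigma+\lambda I)^{-1}H$,
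so
\[
 \sum_j\frac{\nu_j}{\nu_j+\lambda}=n,\qquad
 \kappa=\frac1n\sum_j\Bigl(\frac{\nu_j}{\nu_j+\lambda}\Bigr)^2 .
\]
For $\Sigma=I$ we get $\kappa=n/p$ and recover the threshold of \cite{ASH}.
Corollary~\ref{cor:criterion} extends that threshold to every spectrum. For instance, if
all but $k$ eigenvalues equal one, then $\kappa\le k/n+n/(p-k)$. Hence $\Pr(\SVP)\to1$
when $k=o(n/\log n)$ and $p\ge3n\log n$, however large the $k$ exceptional eigenvalues are.
\end{example}

\section{Threshold Analysis: $\ell_q$ Norms}\label{sec:lq}

In this section $\Sigma=I_p$ and the labels are independent. This is the setting of the
conjecture in \cite{ASH}.

\subsection{Result 3: The $\ell_1$ Norm}

\begin{theorem}[$\ell_1$ threshold]\label{thm:l1}
Let $\|\cdot\|=\|\cdot\|_1$ and suppose that $p\sqrt{\log n}/n^3\to x\in[0,\infty]$. Then
\[
 \Pr(\SVP)\longrightarrow\exp\Bigl(-\frac{1}{(8\pi e^3)^{1/4}\sqrt x}\Bigr),
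\]
where the limit is $0$ for $x=0$ and $1$ for $x=\infty$.
\end{theorem}

The limit lies strictly between zero and one for every $x\in(0,\infty)$. So there is no
function $f$ with constants $c,c'>0$ such that the probability tends to zero for
$p<cf(n)$ and to one for $p>c'f(n)$.

\begin{remark}[Comparison with risk expansions]
The exponent $3$ comes from equating the risk $1/\log(p/n)$ of \cite{WDY} with the
critical value $1/(2\log n)$. The expansion in \cite{KP} has a remainder of order
$\log^{-2}(p/n)$. The constant in Theorem~\ref{thm:l1} depends on the term of that order,
which our proof determines.
\end{remark}

\subsection{Result 4: The Other $\ell_q$ Norms}

\begin{theorem}[$\ell_q$ threshold]\label{thm:lq}
Fix $q\in(1,\infty]$ and $\gamma\in(0,1)$. Let $1/q+1/q'=1$, $g\sim N(0,1)$, and
\[
 c_q=\frac{\E|g|^{2q'-2}}{(\E|g|^{q'})^2}.
\]
For the $\ell_q$ norm, $\Pr(\SVP)\to0$ if $p\le(1-\gamma)2c_qn\log n$, and
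$\Pr(\SVP)\to1$ if $p\ge(1+\gamma)2c_qn\log n$.
\end{theorem}

For example, $c_2=1$ and $c_\infty=\pi/2$, while $c_q\to\infty$ as $q\downarrow1$.

\section{Extension to Norms with Symmetries}\label{sec:sym}

For most norms $w_\lambda$ cannot be computed. We now bound the threshold without
computing it.

\begin{definition}[Enough symmetries]
A norm has enough symmetries if it is invariant under a group of orthogonal matrices with
no invariant subspace other than $\{0\}$ and $\R^p$.
\end{definition}

This includes every norm invariant under signed permutations of the coordinates, such as
the sorted $\ell_1$ and $k$-support norms. It also includes the nuclear and spectral norms
of matrices and tensors, which are invariant under signed permutations of each index.

\begin{theorem}[Universal bounds]\label{thm:sym}
Let the labels be independent and fix $\gamma\in(0,1)$. There is an absolute constant
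$C_0$ such that the following hold.
\begin{enumerate}
\item[(i)] For every norm and every $\Sigma$, $\Pr(\SVP)\to0$ if
$R(A)\le(1-\gamma)2n\log n$. In particular, this holds if $p\le(1-\gamma)2n\log n$.
\item[(ii)] For every norm and every $\Sigma$, $\Pr(\SVP)\to1$ if $R(A)\ge n^{C_0}$. In
particular, this holds if $\Sigma=I_p$, the norm has enough symmetries, and $p\ge n^{C_0}$.
\end{enumerate}
\end{theorem}

The Euclidean norm shows that (i) is sharp. Theorem~\ref{thm:l1} shows that $C_0$ cannot
be smaller than $3$.

\section{Proof Outline}\label{sec:outline}

\subsection{Approach with CGMT}
Replacing the norm by $\|\Sigma^{-1/2}\cdot\|$ and rotating, we may assume that
$\Sigma=I_p$ and that $Y$ depends on $X$ through its first coordinate. Write
$\bX=(z,\bW)$ with first column $z$, and put
\[
 \beta=\E[Y_1z_1],\qquad\sigma^2=1-\beta^2\ge1-2/\pi,\qquad\zeta=(\bY-\beta z)/\sigma .
\]
Then $\E\zeta_i^2=1$ and $\E\zeta_iz_i=0$. The residual $\zeta$ may depend on $z$, but
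$\bW$ is a standard Gaussian matrix independent of both. As in \cite{TI}, we condition on
the dependent part $(\zeta,z)$.

For $v=(v_0,v_1,v_\perp)\in\R\times\R\times\R^{p-1}$, let
\[
 \bZ v=\zeta v_0+zv_1+\bW v_\perp,\qquad s(v)=(v_0,v_1,|v_\perp|)\in\R^3 .
\]
With $v(\theta)=(\sigma,\beta-\theta_1,-\theta_\perp)$ we have
$\bY-\bX\theta=\bZ v(\theta)$ and $L(\theta)=|v(\theta)|^2$. The variables $v_0,v_1$ do
not meet the Gaussian matrix, so we use the following form of the comparison theorems of
\cite{Gor,TOH}. Part (a) is \cite[Theorem~10]{KZSS}, and part (b) is the extended CGMT of
\cite{TI}.

\begin{theorem}[CGMT with extra variables]\label{thm:cgmt}
Let $\bW\in\R^{b\times a}$, $G\in\R^b$ and $H\in\R^a$ have independent standard normal
entries. Let $S\subset\R^a\times\R^{a'}$ and $T\subset\R^b\times\R^{b'}$ be nonempty and
compact, and let $\psi$ be continuous on $S\times T$. Define
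\begin{align*}
 \mathrm{PO}&=\min_{(x,x')\in S}\max_{(y,y')\in T}\ \langle y,\bW x\rangle+\psi,\\
 \mathrm{AO}&=\min_{(x,x')\in S}\max_{(y,y')\in T}\
   |x|\langle G,y\rangle+|y|\langle H,x\rangle+\psi .
\end{align*}
\begin{enumerate}
\item[(a)] $\Pr(\mathrm{PO}<c)\le2\Pr(\mathrm{AO}\le c)$ for every $c$.
\item[(b)] If $S,T$ are convex and $\psi$ is convex-concave, then
$\Pr(\mathrm{PO}>c)\le2\Pr(\mathrm{AO}\ge c)$ for every $c$.
\end{enumerate}
\end{theorem}

\subsection{Step (i): Localize the Primal and Dual Vectors}
Consider the increasing family of closed convex cones
\[
 K_m=\{t\,v(\theta):t\ge0,\ \|\theta\|\le m\}\quad(0\le m<\infty),\qquad
 K_\infty=\{v:v_0\ge0\}.
\]
Let $\tilde H=(0,H)$ with $H=(H_1,H_\perp)\sim N(0,I_p)$. Let $P_m$ be the Euclidean
projection of $\tilde H$ onto $K_m$, and let $D(m)=\E|P_m|^2$. This is a version of the
statistical dimension of \cite{ALMT}. For finite $m$,
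\[
 |P_m|=\max_{\|\theta\|\le m}\frac{\langle\tilde H,v(\theta)\rangle_+}{|v(\theta)|},
\]
which is continuous in $m$ and increases to $|H|$. Hence $D$ is continuous and
nondecreasing, with $D(0)\le1$ and limit $D(\infty)=p$. Choose $m_*$ with $D(m_*)=n$ and
put
\[
 \bar s=(\bar s_0,\bar s_1,\bar s_2)=\E\,s(P_{m_*})/\sqrt n .
\]
Let $Q$ be the orthogonal projection of $\R^n$ onto $\{\zeta,z\}^\perp$. For $y\in\R^n$
define
\[
 t(y)=\bigl(\langle y,\zeta\rangle/\sqrt n,\ \langle y,z\rangle/\sqrt n,\ |Qy|\bigr).
\]

\begin{proposition}[Localization]\label{prop:loc}
Let $\hat u=u/|u|$. W.h.p., for every solution $\hat\theta$ of \eqref{eq:mni},
\[
 \Bigl|s\Bigl(\frac{v(\hat\theta)}{|v(\hat\theta)|}\Bigr)-\bar s\Bigr|\le Cn^{-1/8}
 \qquad\text{and}\qquad|t(\hat u)-\bar s|\le Cn^{-1/8}.
\]
\end{proposition}

The same point $\bar s$ thus describes both vectors.

\subsection{Step (ii): Pass to Coordinates}
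Given $(\zeta,z)$, the direction of $Q\hat u$ is exactly uniform. Together with
Proposition~\ref{prop:loc}, this shows that the $n$ numbers $\sqrt n\,Y_i\hat u_i$ are
uniformly close to independent copies of
\begin{equation}\label{eq:U}
 U=Y_1(\bar s_0\zeta_1+\bar s_1z_1+\bar s_2g),
\end{equation}
where $g\sim N(0,1)$ is independent of the data. By the primal half of the proposition,
$U$ is close in law to $(1-Y\langle X,\hat\theta\rangle)/L(\hat\theta)^{1/2}$ for a new
sample. This gives Theorems~\ref{thm:general} and~\ref{thm:indep}.

\subsection{Step (iii): Bound the Noise Ratio}
For $\ell_q$ norms we compute $\kappa$ directly. For a general norm, $w_\lambda$ is the
gradient of a convex function, and we use the following inequality.

\begin{theorem}[Variance of a convex gradient]\label{thm:var}
Let $F:\R^d\to\R$ be convex with a $1$-Lipschitz gradient. Let $H\sim N(0,I_d)$ and
$A=\E\nabla^2F(H)\ne0$. Then
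\[
 \E|\nabla F(H)-\E\nabla F(H)|^2\le\frac{C\,\tr A}{\log(e\,\tr A/\tr A^2)} .
\]
\end{theorem}

The Poincar\'e inequality gives the bound $\tr A$. A logarithmic gain of this type goes
back to Talagrand's $L^1$--$L^2$ inequality \cite{Tal,CEL}. That inequality refers to a
fixed basis, and Tikhomirov \cite{Tik} applied it to unconditional norms.
Theorem~\ref{thm:var} involves only the spectrum of $A$, a matrix analogous to the convex
influences of \cite{DNS}. We need the full logarithm: a weaker gain would not give a
polynomial dimension in Theorem~\ref{thm:sym}.

\section{Discussion and Conclusion}\label{sec:disc}

We determined when maximum margin classification and minimum norm interpolation coincide
for Gaussian covariates and an arbitrary norm. For independent labels the answer depends
on one number, whose critical value is $1/(2\log n)$. For the $\ell_1$ norm this number
decays only logarithmically in $p$, which explains why the threshold is both large and
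coarse.

Two questions remain. We have not optimized $C_0$, and we do not know whether the exponent
$3$ of the $\ell_1$ norm is the largest among norms with enough symmetries. Also, both
CGMT and rotation invariance use Gaussianity, so our results make no claim about other
designs.

\appendix

\section{Organization of Appendix}

Appendix~\ref{app:loc} proves Lemma~\ref{lem:dual} and Proposition~\ref{prop:loc}.
Appendix~\ref{app:prob} proves Theorems~\ref{thm:general} and~\ref{thm:indep}.
Appendix~\ref{app:norms} proves Theorems~\ref{thm:l1}, \ref{thm:lq} and~\ref{thm:sym}.
Appendix~\ref{app:var} proves Theorem~\ref{thm:var} and does not use the other appendices.
We keep the notation of Section~\ref{sec:outline} and put $\eps=n^{-1/4}$.

\section{Localization of the Primal and Dual Vectors}\label{app:loc}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Condition on $(\bY,z)$. These two vectors are almost surely linearly independent. A norm
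is differentiable almost everywhere. By Fubini's theorem, there is thus a point
$y\notin\R z$ at which $V=V_{\bX}$ is differentiable for almost every $\bW$. Take an
invertible matrix $T$ with $Tz=z$ and $Ty=\bY$. Since $V_{T\bX}=V_{\bX}\circ T^{-1}$, the
norm associated with $T\bX=(z,T\bW)$ is almost surely differentiable at $\bY$. The laws of
$\bW$ and $T\bW$ have the same null sets, so the same holds for $V_{\bX}$.

Because $V$ is a norm, $\langle u,\bY\rangle=V(\bY)$ and
$\langle u,\bX\theta\rangle\le V(\bX\theta)\le\|\theta\|$ for all $\theta$.

Problem \eqref{eq:svm} minimizes $V(y)$ over $\{y:Y_iy_i\ge1\ \forall i\}$, with
$y=\bX\theta$. Under SVP the point $\bY$ is a minimizer, so every $Y_iu_i\ge0$. Conversely,
suppose that every $Y_iu_i>0$. Then $V(y)\ge V(\bY)+\langle u,y-\bY\rangle>V(\bY)$ for
every other feasible $y$. Hence all solutions of \eqref{eq:svm} interpolate, and SVP holds.
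\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
\emph{Step (i): Preparation.}
Choose $m_-<m_*<m_+$ with $D(m_\pm)=n(1\pm\eps)^2$. If $p\le n(1+\eps)^2$, put
$m_+=\infty$ instead. Abbreviate the corresponding cones and projections by $K_\pm$,
$P_\pm$ and $P_*$. Let $G\sim N(0,I_n)$ and $H$ be independent of each other and of the
data. Let $\mathcal G$ be the event on which:
\begin{enumerate}
\item[(G1)] the Gram matrix of $(\zeta,z,G)/\sqrt n$ is within $\eps/10$ of $I_3$ in
operator norm;
\item[(G2)] $|H_1|\le\eps\sqrt n/10$;
\item[(G3)] $\bigl||P_m|-\sqrt{D(m)}\bigr|\le\eps\sqrt n/10$ for
$m\in\{m_-,m_*,m_+\}$, and $|s(P_*)/\sqrt n-\bar s|\le\eps$.
\end{enumerate}
The variables $\zeta_i,z_i,G_i$ have uniformly bounded fourth moments. The function
$|P_m|$ and the coordinates of $s(P_m)$ are $1$-Lipschitz in $H$, so their variances are
at most one. By Chebyshev's inequality, $\mathcal G$ holds w.h.p.

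The projection onto a cone satisfies $\langle\tilde H,P_m\rangle=|P_m|^2$ and
$\langle\tilde H,v\rangle\le\langle P_m,v\rangle$ for $v\in K_m$. On $\mathcal G$, a unit
vector $v\in K_+$ with $\langle\tilde H,v\rangle\ge(1-2\eps)\sqrt n$ therefore satisfies
\[
 \Bigl|v-\frac{P_+}{|P_+|}\Bigr|^2\le2-\frac{2\langle\tilde H,v\rangle}{|P_+|}\le7\eps .
\]
The vector $P_*/|P_*|$ is one such $v$. By the triangle inequality and (G3), there is an
absolute constant $C_1$ such that, on $\mathcal G$,
\begin{equation}\label{eq:near}
 v\in K_+,\quad|v|=1,\quad\langle\tilde H,v\rangle\ge(1-2\eps)\sqrt n
 \quad\Longrightarrow\quad|s(v)-\bar s|<C_1\sqrt\eps .
\end{equation}

Below we apply Theorem~\ref{thm:cgmt} conditionally on $(\zeta,z)$ and then average. We
change the signs of Gaussian vectors when convenient. The auxiliary objective for
$|\bZ v|=\max_{|y|=1}\langle y,\bZ v\rangle$ is
\[
 a(v)=\bigl|\zeta v_0+zv_1+|v_\perp|G\bigr|-\langle H_\perp,v_\perp\rangle .
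\]
By (G1) and (G2), on $\mathcal G$,
\begin{equation}\label{eq:a}
 \bigl|a(v)-(\sqrt n-\langle\tilde H,v\rangle)\bigr|\le\eps\sqrt n/5
 \qquad\text{whenever }|v|=1.
\end{equation}

\emph{Step (ii): The minimum norm lies in $(m_-,m_+]$.}
On $\mathcal G$, every unit $v\in K_-$ has
$\langle\tilde H,v\rangle\le|P_-|\le(1-0.9\eps)\sqrt n$, so $a(v)\ge0.7\eps\sqrt n$. By
Theorem~\ref{thm:cgmt}(a), w.h.p.\ $\bZ v\ne0$ for all nonzero $v\in K_-$. That is,
$V(\bY)>m_-$.

If $m_+<\infty$, apply Theorem~\ref{thm:cgmt}(b) to the convex set
$S=\{v(\theta):\|\theta\|\le m_+\}$ and the unit ball of $\R^n$. Here
$\mathrm{PO}=\min_S|\bZ v|$ and $\mathrm{AO}=\min_Sa(v)_+$. On $\mathcal G$ we have
$|P_+|\ge(1+0.9\eps)\sqrt n$, so $a(P_+)<0$ by \eqref{eq:a} and homogeneity. A positive
multiple of $P_+$ lies in $S$, and hence $\mathrm{AO}=0$. Letting $c\downarrow0$ gives
$\Pr(\mathrm{PO}>0)\le2\Pr(\mathcal G^c)$. Thus $V(\bY)\le m_+$ w.h.p.

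\emph{Step (iii): The primal vector.}
Let $S$ be the compact set of unit $v\in K_+$ with $|s(v)-\bar s|\ge C_1\sqrt\eps$. By
\eqref{eq:near} and \eqref{eq:a}, on $\mathcal G$ we have $a(v)\ge\eps\sqrt n$ on $S$. By
Theorem~\ref{thm:cgmt}(a), w.h.p.\ $\bZ v\ne0$ on $S$. Since $\bZ v(\hat\theta)=0$, and
$v(\hat\theta)\in K_+$ by Step (ii), the first claim follows.

\emph{Step (iv): The dual vector.}
If $\|\theta\|\le V(\bY)$, Lemma~\ref{lem:dual} gives
$\langle u,\bY-\bX\theta\rangle\ge V(\bY)-\|\theta\|\ge0$. By Step (ii), w.h.p.
\begin{equation}\label{eq:sep}
 \langle\hat u,\bZ v\rangle\ge0\qquad\text{for all }v\in K_- .
\end{equation}
Let $S'$ be the set of unit $y\in\R^n$ with $|t(y)-\bar s|\ge C_2\sqrt\eps$, where $C_2$ is
chosen below. This compact set depends only on $(\zeta,z)$, and we may suppose it is
nonempty. Apply Theorem~\ref{thm:cgmt}(a), with the matrix $-\bW^\top$, to
\begin{align*}
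 \mathrm{PO}&=\min_{y\in S'}\ \max_{v\in K_-,\,|v|=1}\ -\langle y,\bZ v\rangle,\\
 \mathrm{AO}&=\min_{y\in S'}\ \max_{v\in K_-,\,|v|=1}\
 \langle H_\perp,v_\perp\rangle-\bigl\langle y,\zeta v_0+zv_1+|v_\perp|G\bigr\rangle .
\end{align*}
Work on $\mathcal G$ and take $v=P_-/|P_-|$. Then
$\langle H_\perp,v_\perp\rangle\ge(1-2\eps)\sqrt n$ by (G2) and (G3), and
$|s(v)-\bar s|<C_1\sqrt\eps$ by \eqref{eq:near}. For a unit vector $y$, (G1) gives
$|t(y)|\le1+C\eps$ and
\[
 \langle y,G\rangle\le|Qy|\,|G|+|(I-Q)G|\le\sqrt n\,(|Qy|+C\eps).
\]
Since $|s(v)|=1$, the auxiliary objective at $(y,v)$ is at least
\[
 \sqrt n\,\bigl(1-\langle t(y),s(v)\rangle-C\eps\bigr)\ge
 \sqrt n\,\bigl(\tfrac12|t(y)-s(v)|^2-C\eps\bigr).
\]
For $y\in S'$ we have $|t(y)-s(v)|\ge(C_2-C_1)\sqrt\eps$. A large absolute $C_2$ therefore
gives $\mathrm{AO}\ge\eps\sqrt n$ on $\mathcal G$, and so $\mathrm{PO}>0$ w.h.p. By
\eqref{eq:sep}, $\hat u\notin S'$ w.h.p.
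\end{proof}

\section{Probability of Proliferation}\label{app:prob}

\begin{lemma}\label{lem:coord}
Let $\eta_1=n^{-1/9}$, and let $U$ be as in \eqref{eq:U}. With error terms depending only
on $n$,
\[
 \Pr(U>\eta_1)^n-o(1)\le\Pr(\SVP)\le\Pr(U\ge-\eta_1)^n+o(1).
\]
\end{lemma}

\begin{proof}
Condition on $(\zeta,z)$, and let $O$ be an orthogonal matrix fixing both vectors. It also
fixes $\bY$. The map $\bW\mapsto O\bW$ preserves the law of $\bW$ and replaces $V$ by
$V\circ O^\top$. Hence it replaces $\hat u$ by $O\hat u$. Averaging over $O$ shows that
$(\zeta,z,\hat u)$ has the same law as $(\zeta,z,u')$, where
\[
 u'=(I-Q)\hat u+|Q\hat u|\,\frac{QG}{|QG|}
\]
and $G\sim N(0,I_n)$ is independent of the data.

Write $t(\hat u)=(t_0,t_1,t_2)$. Under (G1),
\begin{gather*}
 \sqrt n\,(I-Q)\hat u=(t_0+O(\eps))\zeta+(t_1+O(\eps))z,\\
 QG=G+O(\eps)\zeta+O(\eps)z,\qquad|QG|=(1+O(\eps))\sqrt n .
\end{gather*}
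By Proposition~\ref{prop:loc}, w.h.p.\ $\sqrt n\,u'=b_0\zeta+b_1z+b_2G$ with
$|b-\bar s|\le C\sqrt\eps$. W.h.p.\ all coordinates of $\zeta,z,G$ are at most
$C\sqrt{\log n}$ in absolute value. The variables
$U_i=Y_i(\bar s_0\zeta_i+\bar s_1z_i+\bar s_2G_i)$ are independent copies of $U$, and
w.h.p.
\[
 \max_i|\sqrt n\,Y_iu_i'-U_i|\le C\sqrt{\eps\log n}\le\eta_1 .
\]
Now apply Lemma~\ref{lem:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix data for which Proposition~\ref{prop:loc} holds, and let
$\hat s=s(v(\hat\theta)/|v(\hat\theta)|)$. For a new sample,
\[
 \frac{1-Y\langle X,\hat\theta\rangle}{L(\hat\theta)^{1/2}}
 =\frac{Y(Y-\langle X,\hat\theta\rangle)}{|v(\hat\theta)|}
\]
has the law of the variable $\hat U$ obtained from \eqref{eq:U} by replacing $\bar s$ with
the fixed vector $\hat s$. Hence $1-\pi_{\pm\eta}(\hat\theta)=\Pr(\hat U\ge\mp\eta)$.
Since $|\hat s-\bar s|\le C\sqrt\eps$, we have $|\hat U-U|\le\eta_1$ except with
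probability $n^{-2}$. As $\eta>2\eta_1$ for large $n$,
\[
 1-\pi_{-\eta}(\hat\theta)\le\Pr(U>\eta_1)+n^{-2},\qquad
 \Pr(U\ge-\eta_1)\le1-\pi_\eta(\hat\theta)+n^{-2}.
\]
The map $x\mapsto x^n$ is $n$-Lipschitz on $[0,1]$, so Lemma~\ref{lem:coord} completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Here $\beta=0$, $\sigma=1$ and $\zeta=\bY$. For $0<m<\infty$ we have
$K_m=\{(t,w):\|w\|\le mt\}$. Minimizing first over $t$ gives
\[
 P_m=\bigl(\|w_\lambda(H)\|/m,\ w_\lambda(H)\bigr),\qquad\lambda=m^{-2}.
\]
Thus $|P_m|^2=\langle H,w_\lambda(H)\rangle$, and the equation for $\lambda$ in
Definition~\ref{def:kappa} is $D(m)=n$. This proves that $\lambda$ exists and that
$0<\kappa<1$. Take $m_*=\lambda^{-1/2}$ and write $w=w_\lambda(H)$. Both $|P_*|$ and $|w|$
are $1$-Lipschitz in $H$, so w.h.p.
\begin{equation}\label{eq:conc}
 |\langle H,w\rangle/n-1|\le\eps/4,\qquad\bigl||w|^2/n-\kappa\bigr|\le\eps/4 .
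\end{equation}

We prove a slightly stronger statement, needed later. Uniformly over $\kappa'\in(0,1]$
with $|\kappa'-\kappa|\le C\eps$,
\begin{equation}\label{eq:robust}
 \Pr(\SVP)=\Phi\bigl(\sqrt{1/\kappa'-1}\bigr)^n+o(1).
\end{equation}
Let $s'=(\bar s_1^2+\bar s_2^2)^{1/2}$. Comparing \eqref{eq:conc} with (G3) gives
$s'=\sqrt{\kappa'}+O(\sqrt\eps)$ and $\bar s_0=\sqrt{1-\kappa'}+O(\sqrt\eps)$. Now
$U\sim N(\bar s_0,s'^2)$. So the minimum of $n$ copies of $U$ has the law of
$\bar s_0-s'M$, where $M$ is the maximum of $n$ independent standard normal variables.
W.h.p.\ $|M|\le2\sqrt{\log n}$, and then $\bar s_0-s'M$ is within $\eta_1$ of
$\sqrt{1-\kappa'}-\sqrt{\kappa'}M$. By Lemma~\ref{lem:coord}, it suffices to show that
\[
 \Pr\bigl(|\sqrt{1-\kappa'}-\sqrt{\kappa'}M|\le2\eta_1,\ |M|\le2\sqrt{\log n}\bigr)\to0 .
\]
If $\kappa'\le1/(16\log n)$, this event is empty. Otherwise it confines $M$ to an interval
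of length at most $16\eta_1\sqrt{\log n}$. The density of $M$ at $x$ is
\[
 n\Phi'(x)\Phi(x)^{n-1}\le C(1+x_+)\,n\bar\Phi(x)\Phi(x)^{n-1}\le C(1+x_+).
\]
The probability is therefore at most $C\eta_1\log n$, which proves \eqref{eq:robust}.
\end{proof}

\section{Thresholds for Specific Norms}\label{app:norms}

By the Cauchy--Schwarz inequality, $n^2=(\E\langle H,w\rangle)^2\le p\,n\kappa$. Hence
$\kappa\ge n/p$, and $\Pr(\SVP)\to0$ along any sequence with $p/n$ bounded. By passing to
subsequences, we may assume in the next two proofs that $p/n\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
Let $h_t(x)=\sign(x)(|x|-t)_+$. The optimality condition for $w$ says that $w_j=h_T(H_j)$
with the random threshold $T=\lambda\|w\|_1$. For deterministic $t\ge0$ put
\[
 N_1(t)=\sum_jH_jh_t(H_j),\qquad N_2(t)=\sum_jh_t(H_j)^2 .
\]
Both are nonincreasing in $t$. Gaussian integration by parts gives
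$\E N_1(t)=2p\bar\Phi(t)$, and clearly $\E N_2(t)=2p\E(g-t)_+^2$.

Given $g>t$, the overshoot $g-t$ has density proportional to $e^{-ts-s^2/2}$ on $s>0$. Its
fourth moment is thus at most $C(1+t)^{-4}$. It follows that $N_1(t)$ and $N_2(t)$ have
variance at most $Cp\bar\Phi(t)$.

Define $t$ and $t_\pm$ by $2p\bar\Phi(t)=n$ and $2p\bar\Phi(t_\pm)=n(1\pm\eps)$. By
Chebyshev's inequality, w.h.p.\ each of $N_1(t_\pm)$ and $N_2(t_\pm)$ is within $\eps n/4$
of its mean. Since $N_1(T)=\langle H,w\rangle$, \eqref{eq:conc} gives $t_+\le T\le t_-$
w.h.p. Next, $\E(g-t)_+\le\Phi'(t)$ implies $|(\E N_2)'|\le2|(\E N_1)'|$. Hence
$|\E N_2(t_\pm)-\E N_2(t)|\le2\eps n$. Since $N_2(T)=|w|^2$, \eqref{eq:conc} yields
\[
 \kappa=k(t)+O(\eps),\qquad k(t):=\E[(g-t)^2\mid g>t].
\]
The form of the overshoot density shows that $k$ is decreasing, with $k(0)=1$. By
\eqref{eq:robust},
\begin{equation}\label{eq:l1}
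 \Pr(\SVP)=\Phi(b)^n+o(1),\qquad b=\sqrt{1/k(t)-1}.
\end{equation}

As $t\to\infty$, expanding $e^{-s^2/2}$ gives
\[
 k(t)=\frac{\int_0^\infty s^2e^{-ts-s^2/2}\,ds}{\int_0^\infty e^{-ts-s^2/2}\,ds}
 =\frac2{t^2}\cdot\frac{1-6t^{-2}+O(t^{-4})}{1-t^{-2}+O(t^{-4})},
 \qquad b^2=\frac{t^2+3}2+O(t^{-2}).
\]
The definition of $t$ gives $e^{-t^2/2}\sim\sqrt{\pi/2}\;tn/p$. Therefore
\[
 \bigl(n\bar\Phi(b)\bigr)^2\sim\frac{n^2e^{-b^2}}{2\pi b^2}
 \sim\frac{n^2e^{-3/2}e^{-t^2/2}}{\pi t^2}
 \sim\frac{e^{-3/2}\,n^3}{\sqrt{2\pi}\;t\,p}.
\]
If $0<x<\infty$, then $t\sim2\sqrt{\log n}$, and the last expression tends to
$1/(x\sqrt{8\pi e^3})$. With \eqref{eq:l1} this proves the claim. The cases $x=0$ and
$x=\infty$ follow because $\Phi(b)^n$ is nondecreasing in $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lq}]
The optimality condition is $H-w\in\lambda\|w\|_q\,\partial\|w\|_q$. Almost surely $w\ne0$,
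and then $w/\|w\|_q$ is a subgradient of $\|\cdot\|_{q'}$ at $H-w\ne0$. It follows that
$w_j=h_{\hat\mu}(H_j)$ for some random $\hat\mu>0$, where now
\[
 h_\mu(x)=x-\argmin_y\bigl\{(y-x)^2/2+\mu|y|^{q'}/q'\bigr\}.
\]
The number $h_\mu(x)$ has the sign of $x$. Its modulus is nondecreasing in $\mu$ and at
most $\mu|x|^{q'-1}$, and $h_\mu(x)/\mu\to\sign(x)|x|^{q'-1}$ as $\mu\to0$. For
deterministic $\mu\to0$, dominated convergence and Chebyshev's inequality give
\[
 \frac1{\mu p}\sum_jH_jh_\mu(H_j)\to\E|g|^{q'},\qquad
 \frac1{\mu^2p}\sum_jh_\mu(H_j)^2\to\E|g|^{2q'-2}
\]
in probability. Apply this with $\mu_\pm=(1\pm\alpha)n/(p\E|g|^{q'})$ for a fixed
$\alpha\in(0,1)$. By \eqref{eq:conc} and monotonicity, $\mu_-\le\hat\mu\le\mu_+$ with
probability tending to one. Since $\alpha$ is arbitrary, \eqref{eq:conc} then gives
\[
 \kappa=(1+o(1))\,c_qn/p+O(\eps).
\]
As $\eps\log n\to0$, Corollary~\ref{cor:criterion} completes the proof.
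\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The map $w_\lambda$ is odd and $1$-Lipschitz. It is the gradient of the convex function
\[
 F(H)=\max_w\bigl\{\langle H,w\rangle-\tfrac12|w|^2
      -\tfrac\lambda2\|\Sigma^{-1/2}w\|^2\bigr\}.
\]
Integration by parts gives $A=\E\nabla^2F(H)$, so $0\preceq A\preceq I$. Also $\tr A=n$.
Bessel's inequality gives $\tr A^2\le\E|w_\lambda|^2$. With Theorem~\ref{thm:var},
\[
 \frac n{R(A)}\le\kappa\le\frac C{\log(eR(A)/n)} .
\]
The left inequality, Corollary~\ref{cor:criterion} and $R(A)\le p$ prove (i). If
$R(A)\ge n^{1+4C}$, the right inequality gives $2\kappa\log n\le1/2$, which proves the
first part of (ii).

Finally, let $\Sigma=I_p$ and let $O$ be an orthogonal symmetry of the norm. Then
$w_\lambda(OH)=Ow_\lambda(H)$, so $A$ commutes with $O$, and the eigenspaces of $A$ are
invariant. With enough symmetries, $A=(n/p)I_p$ and $R(A)=p$.
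\end{proof}

\section{Variance of a Convex Gradient}\label{app:var}

We bound each Hermite component of $F$ by induction on its degree. The notation in this
appendix is local, and all arguments of functions are standard Gaussian.

Let $h_\alpha$ be the orthonormal Hermite polynomials on $\R^d$. Then
$\partial_ih_\alpha=\sqrt{\alpha_i}\,h_{\alpha-e_i}$, and the adjoints
$\partial_i^*=x_i-\partial_i$ satisfy
$\partial_i\partial_j^*-\partial_j^*\partial_i=\delta_{ij}$. For $f:\R^d\to\R^m$, let
$f^{[j]}$ be its Hermite component of degree $j$. Let $\nabla f\in\R^{m\times d}$ be its
Jacobian, and put
\[
 S(f)=\E[\nabla f^\top\nabla f]\in\R^{d\times d}.
\]
For a random matrix $M$, let $\|M\|_{S_r}=(\E\tr(M^\top M)^{r/2})^{1/r}$. With an
independent $z\sim N(0,I_m)$, define
\[
 N(f)=\max\Bigl\{\|\nabla f\|_{S_{4/3}},\
 \Bigl\|\sum_az_a\nabla^2f_a\Bigr\|_{S_{4/3}}\Bigr\}.
\]
We view an operator $B$ on $\R^{m\times d}$ as an $m\times m$ array of $d\times d$ blocks
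$B_{ab}$, and write $\tr_1B=\sum_aB_{aa}$. This partial trace preserves the positive
semidefinite order.

The first lemma is an analogue of the monogamy inequalities of quantum information theory.
Its point is that the first term on the right does not grow with the degree of $f$.

\begin{lemma}\label{lem:mono}
If $0\preceq B\preceq I$ on $\R^{m\times d}$ and $f$ is a polynomial map, then
\[
 \E\langle\nabla f,B\nabla f\rangle\le\E|f|^2+\tr\bigl(\tr_1(B)\,S(f)\bigr).
\]
\end{lemma}

\begin{proof}
Rotate $\R^d$ so that $\tr_1B=\mathrm{diag}(q_i)$. Write
$B^{1/2}\nabla f=\sum_iM_i\partial_if$ with matrices $M_i\in\R^{md\times m}$. Then
$\sum_iM_iM_i^\top=B\preceq I$ and $\tr(M_i^\top M_j)=q_i\delta_{ij}$. For $t\ge0$ put
$c_i=e^{-tq_i/2}$ and
\[
 \mathcal A_t=\sum_ic_iM_i\partial_i,\qquad
 \mathcal N=I+\sum_iq_i\partial_i^*\partial_i .
\]
The claim is that $\E|\mathcal A_0f|^2\le\E\langle f,\mathcal Nf\rangle$.

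For a polynomial map $\varphi$ with values in $\R^{md}$, the commutation relation gives
\[
 \E|\mathcal A_t^*\varphi|^2=\sum_ic_i^2\E|M_i^\top\varphi|^2
 +\sum_{i,j}c_ic_j\E\langle M_i^\top\partial_j\varphi,M_j^\top\partial_i\varphi\rangle .
\]
The first sum is at most $\E|\varphi|^2$. With
$y_{bab'}=\sum_ic_iM_i(b,a)\partial_i\varphi_{b'}$, the second sum equals
\[
 \sum_{a,b,b'}\E[y_{bab'}\,y_{b'ab}]\le\sum_{a,b,b'}\E y_{bab'}^2
 =\sum_ic_i^2q_i\E|\partial_i\varphi|^2 .
\]
Hence $\E|\mathcal A_t^*\varphi|^2\le\E\langle\varphi,\mathcal N\varphi\rangle$.

We have $\mathcal Nh_\alpha=(1+\sum_iq_i\alpha_i)h_\alpha$, and so
$e^{-t\mathcal N/2}\mathcal A_0^*=\mathcal A_t^*e^{-t\mathcal N/2}$. Therefore
\[
 \E|\mathcal N^{-1/2}\mathcal A_0^*\varphi|^2
 =\int_0^\infty\E|\mathcal A_t^*e^{-t\mathcal N/2}\varphi|^2\,dt
 \le\int_0^\infty\E\langle\varphi,\mathcal Ne^{-t\mathcal N}\varphi\rangle\,dt
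 =\E|\varphi|^2 .
\]
Now take $\varphi=\mathcal A_0f$. Then
$\E|\varphi|^2=\E\langle\mathcal N^{1/2}f,\mathcal N^{-1/2}\mathcal A_0^*\varphi\rangle$,
and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

The next operation lowers the degree by one. For a scalar polynomial $u$ and a matrix
$0\preceq\Gamma\preceq I$, let $T=(I-\Gamma)^{1/2}$ and
\[
 \mathcal D_\Gamma u(x)=\E_y\bigl[y\,u(Tx+\Gamma^{1/2}y)\bigr]
 =\Gamma^{1/2}\,\E_y\nabla u(Tx+\Gamma^{1/2}y)\in\R^d .
\]

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item[(a)] $(\mathcal D_\Gamma u)^{[j-1]}=\mathcal D_\Gamma(u^{[j]})$. Suppose that
$\Gamma=\mathrm{diag}(\gamma_i)$ and $u^{[j]}=\sum_\alpha c_\alpha h_\alpha$. Then
$\E|\mathcal D_\Gamma u^{[j]}|^2=\sum_\alpha c_\alpha^2p_\alpha$. Here $p_\alpha$ is the
probability of exactly one head among $j$ independent coins, of which $\alpha_i$ have head
probability $\gamma_i$.
\item[(b)] $S(\mathcal D_\Gamma u)\preceq TS(u)T$.
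\item[(c)] $N(\mathcal D_\Gamma u)\le3^{1/4}\|\nabla^2u\|_{S_{4/3}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In an eigenbasis of $\Gamma$, Mehler's formula shows that the $i$-th coordinate of
$\mathcal D_\Gamma h_\alpha$ is
\[
 \sqrt{\alpha_i\gamma_i}\,\prod_l(1-\gamma_l)^{(\alpha-e_i)_l/2}\;h_{\alpha-e_i}.
\]
Sum the squared coefficients.

(b) The derivative of $\mathcal D_\Gamma u$ in a direction $v$ is
$\E_y[y\,\partial_{Tv}u(Tx+\Gamma^{1/2}y)]$. Apply Bessel's inequality in $y$, and note
that $Tx+\Gamma^{1/2}y$ is standard Gaussian.

(c) Put $M=\nabla^2u(Tx+\Gamma^{1/2}y)$. The Jacobian of $\mathcal D_\Gamma u$ is
$\Gamma^{1/2}(\E_yM)T$, and Jensen's inequality bounds its norm by $\|M\|_{S_{4/3}}$. The
Hessian of the $a$-th coordinate is $T\,\E_y[y_aM]\,T$. So it suffices to show that the
projection $M\mapsto\sum_ay_a\E_y[y_aM]$ has norm at most $3^{1/4}$ for
$\|\cdot\|_{S_{4/3}}$.

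This projection is self-adjoint, so by duality we may work with $\|\cdot\|_{S_4}$. The
bound is then the elementary case of the noncommutative Khintchine inequality \cite{LP}.
Indeed, let $M$ be any matrix function of $y$ and let $M_a=\E[y_aM]$. Wick's formula and
the Cauchy--Schwarz inequality give
\[
 \Bigl\|\sum_ay_aM_a\Bigr\|_{S_4}^4\le
 \Bigl|\sum_aM_aM_a^\top\Bigr|^2+2\Bigl|\sum_aM_a^\top M_a\Bigr|^2 .
\]
By Bessel's inequality, $\sum_aM_aM_a^\top\preceq\E MM^\top$ and
$\sum_aM_a^\top M_a\preceq\E M^\top M$. By Jensen's inequality, the right side is thus at
most $3\|M\|_{S_4}^4$.
\end{proof}

\begin{proposition}\label{prop:chaos}
For all $m,j\ge1$ and every polynomial map $f:\R^d\to\R^m$,
\[
 \E|f^{[j]}|^2\le300^{\,j-1}\bigl(\tr S(f^{[j]})^2\bigr)^{1/4}N(f).
\]
\end{proposition}

\begin{proof}
For $j=1$ we have $f^{[1]}(x)=Mx$ with $M=\E\nabla f$. The claim follows from
$|M|^2\le\|M\|_{S_4}\|M\|_{S_{4/3}}$ and Jensen's inequality.

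Let $j\ge2$, and put $g=f^{[j]}$, $w=\E|g|^2$ and $V=\tr S(g)^2$. We may assume that $w>0$,
and then $V>0$. For $z\sim N(0,I_m)$ define
\[
 u_z=\langle z,f\rangle,\qquad S_z=S(\langle z,g\rangle),\qquad
 \tau=10^5V/w,\qquad\Lambda_z=S_z(\tau I+S_z)^{-1}.
\]
Let $\rho=\E_z\tr(\Lambda_zS_z)$. Since $\tau\Lambda_z\preceq S_z$, we have
$\E_z\tr\Lambda_z^2\le\rho/\tau$.

\emph{Step (i): We show that $\rho\le3w/2$.}
Let $B=\E[\nabla g\otimes\nabla g]$, an operator on $\R^{m\times d}$ with $\tr_1B=S(g)$.
Let $\Pi$ be its spectral projection for the eigenvalues above $\ell=10V/w$, and put
$B^-=(I-\Pi)B$. Both $\Pi$ and $B^-/\ell$ lie between $0$ and $I$, and both are at most
$B/\ell$. Applying Lemma~\ref{lem:mono} to each of them gives
\[
 \E|\Pi\nabla g|^2\le w+V/\ell=1.1w,\qquad|B^-|^2\le\ell w+V=11V .
\]
Let $S_z^-=\sum_{a,b}z_az_bB^-_{ab}$. By Wick's formula,
\[
 \E_z|S_z^-|^2\le|\tr_1B^-|^2+2|B^-|^2\le23V .
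\]
Now $\rho=\E|\Lambda_z^{1/2}\nabla g^\top z|^2$. Split
$\nabla g=\Pi\nabla g+(I-\Pi)\nabla g$ and use $\Lambda_z\preceq I$. The triangle and
Cauchy--Schwarz inequalities give
\[
 \sqrt\rho\le\sqrt{1.1w}+\bigl(\E_z\tr(\Lambda_zS_z^-)\bigr)^{1/2}
 \le\sqrt{1.1w}+\bigl(23\cdot10^{-5}\rho w\bigr)^{1/4}.
\]
If $\rho>3w/2$, division by $\sqrt\rho$ would give $1\le0.86+0.12$. Hence $\rho\le3w/2$.

\emph{Step (ii): We lower the degree.}
Put
\[
 \Gamma_z=I-(1-1/j)(I-\Lambda_z),\qquad f_z=\mathcal D_{\Gamma_z}u_z .
\]
Fix $z$, and write $\langle z,g\rangle=\sum_\alpha c_\alpha h_\alpha$ in an eigenbasis of
$S_z$. Each coin in Lemma~\ref{lem:D}(a) can be realized by two independent tosses, and
shows a head if either toss does. The first toss has head probability $(\Lambda_z)_{ii}$,
and the second has head probability $1/j$.

Let $J_\alpha$ be the number of heads among the first tosses. Given $J_\alpha=0$, and also
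given $J_\alpha=1$, exactly one coin shows a head with probability
$(1-1/j)^{j-1}\ge1/e$. Markov's inequality gives $p_\alpha\ge e^{-1}(1-\E J_\alpha/2)$.
Moreover
\[
 \sum_\alpha c_\alpha^2\,\E J_\alpha
 =\sum_i(\Lambda_z)_{ii}\sum_\alpha\alpha_ic_\alpha^2=\tr(\Lambda_zS_z).
\]
Averaging over $z$ and using Step (i),
\begin{equation}\label{eq:e1}
 \E_z\E|f_z^{[j-1]}|^2\ge e^{-1}(w-\rho/2)\ge\frac w{4e}.
\end{equation}
By Lemma~\ref{lem:D}(b), $S(f_z^{[j-1]})\preceq S_z(I-\Lambda_z)=\tau\Lambda_z$. Hence
\begin{equation}\label{eq:e2}
 \E_z\tr S(f_z^{[j-1]})^2\le\tau\rho\le1.5\cdot10^5\,V .
\end{equation}
By Lemma~\ref{lem:D}(c) and the definition of $N(f)$,
\begin{equation}\label{eq:e3}
 \bigl(\E_zN(f_z)^{4/3}\bigr)^{3/4}\le3^{1/4}N(f).
\end{equation}

Apply the induction hypothesis to each $f_z$, average over $z$, and use H\"older's
inequality. With \eqref{eq:e1}--\eqref{eq:e3} we obtain
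\[
 w\le4e\,(4.5\cdot10^5)^{1/4}\,300^{\,j-2}\,V^{1/4}N(f).
\]
Since $4e(4.5\cdot10^5)^{1/4}<300$, the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Let $w_k=\E(F^{[k]})^2$. Since $0\preceq\nabla^2F\preceq I$ almost everywhere,
\[
 \|\nabla^2F\|_{S_{4/3}}\le(\tr A)^{3/4},\qquad
 \sum_kk(k-1)w_k=\E|\nabla^2F|^2\le\tr A .
\]
For $k\ge2$, the Poincar\'e inequality in each direction gives
\[
 S(F^{[k]})\preceq\mathrm{Cov}(\nabla F)\preceq\E(\nabla^2F)^2\preceq A .
\]

Fix $k\ge2$, and let $F_r=\sum_{i\le r}F^{[i]}$ with $r\ge k$. Apply
Proposition~\ref{prop:chaos} with $j=k-1$ to $f=\mathcal D_{I/k}F_r$. By
Lemma~\ref{lem:D},
\[
 \E|f^{[k-1]}|^2\ge w_k/e,\qquad S(f^{[k-1]})\preceq A,\qquad
 N(f)\le3^{1/4}\|\nabla^2F_r\|_{S_{4/3}} .
\]
As $r\to\infty$, $\nabla^2F_r\to\nabla^2F$ in $L^2$. Since $d$ is fixed, the convergence
also holds in $\|\cdot\|_{S_{4/3}}$. With $\xi=\tr A^2/\tr A\in(0,1]$, we conclude that
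\[
 w_k\le4\cdot300^{\,k-2}\,\xi^{1/4}\tr A .
\]
For every integer $K\ge1$, it follows that
\[
 \E|\nabla F-\E\nabla F|^2=\sum_{k\ge2}kw_k
 \le\Bigl(e^{6K}\xi^{1/4}+\frac1K\Bigr)\tr A .
\]
If $\log(1/\xi)\ge48$, take $K=\lfloor\log(1/\xi)/48\rfloor$. The factor in parentheses is
then at most $\xi^{1/8}+1/K\le C/\log(e/\xi)$. Otherwise the bound
$\sum_{k\ge2}kw_k\le\tr A$ suffices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALSS} R. Adamczak, G. Lecu\'e, Z. Shang and M. Strzelecka. Benign overfitting
property of the minimum $\ell_q$-norm interpolant estimator in regression problem via
feature space decomposition. arXiv:2610.24350, 2026.

\bibitem{ALMT} D. Amelunxen, M. Lotz, M. B. McCoy and J. A. Tropp. Living on the edge:
phase transitions in convex programs with random data. \emph{Information and Inference},
2014.

\bibitem{ASH} N. Ardeshir, C. Sanford and D. Hsu. Support vector machines and linear
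regression coincide with very high-dimensional features. \emph{NeurIPS}, 2021.

\bibitem{BS} D. Barzilai and O. Shamir. Benign overfitting for general norms and
distributions. arXiv:2609.33675, 2026.

\bibitem{CGB} Y. Cao, Q. Gu and M. Belkin. Risk bounds for over-parameterized maximum
margin classification on sub-Gaussian mixtures. \emph{NeurIPS}, 2021.

\bibitem{CEL} D. Cordero-Erausquin and M. Ledoux. Hypercontractive measures, Talagrand's
inequality, and influences. \emph{Geometric Aspects of Functional Analysis}, Lecture Notes
in Mathematics 2050, 2012.

\bibitem{DNS} A. De, S. Nadimpalli and R. A. Servedio. Convex influences. \emph{ITCS}, 2022.

\bibitem{DRSY} K. Donhauser, N. Ruggeri, S. Stojanovic and F. Yang. Fast rates for noisy
interpolation require rethinking the effect of inductive bias. \emph{ICML}, 2022.

\bibitem{Gor} Y. Gordon. Some inequalities for Gaussian processes and applications.
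\emph{Israel Journal of Mathematics}, 1985.

\bibitem{GLSS} S. Gunasekar, J. Lee, D. Soudry and N. Srebro. Characterizing implicit bias
in terms of optimization geometry. \emph{ICML}, 2018.

\bibitem{HMX} D. Hsu, V. Muthukumar and J. Xu. On the proliferation of support vectors in
high dimensions. \emph{AISTATS}, 2021.

\bibitem{KZSS} F. Koehler, L. Zhou, D. J. Sutherland and N. Srebro. Uniform convergence of
interpolators: Gaussian width, norm bounds, and benign overfitting. \emph{NeurIPS}, 2021.

\bibitem{KP} G. Kur and R. Pathak. Minimum norm interpolation via the local theory of
Banach spaces: the role of Gaussianity. arXiv:2607.07694, 2026.

\bibitem{LS} T. Liang and P. Sur. A precise high-dimensional asymptotic theory for boosting
and minimum-$\ell_1$-norm interpolated classifiers. \emph{Annals of Statistics}, 2022.

\bibitem{LP} F. Lust-Piquard. In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$.
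\emph{C. R. Acad. Sci. Paris}, 1986.

\bibitem{MNS} V. Muthukumar, A. Narang, V. Subramanian, M. Belkin, D. Hsu and A. Sahai.
Classification vs regression in overparameterized regimes: does the loss function matter?
\emph{Journal of Machine Learning Research}, 2021.

\bibitem{RZH} S. Rosset, J. Zhu and T. Hastie. Boosting as a regularized path to a maximum
margin classifier. \emph{Journal of Machine Learning Research}, 2004.

\bibitem{SDY} S. Stojanovic, K. Donhauser and F. Yang. Tight bounds for maximum
$\ell_1$-margin classifiers. \emph{ALT}, 2024.

\bibitem{Tal} M. Talagrand. On Russo's approximate zero-one law. \emph{Annals of
Probability}, 1994.

\bibitem{TOH} C. Thrampoulidis, S. Oymak and B. Hassibi. Regularized linear regression: a
precise analysis of the estimation error. \emph{COLT}, 2015.

\bibitem{Tik} K. Tikhomirov. Superconcentration, and randomized Dvoretzky's theorem for
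spaces with 1-unconditional bases. \emph{Journal of Functional Analysis}, 2018.

\bibitem{TI} T. Tsuda and M. Imaizumi. Benign overfitting of non-sparse high-dimensional
linear regression with correlated noise. arXiv:2304.04037, 2023.

\bibitem{WDY} G. Wang, K. Donhauser and F. Yang. Tight bounds for minimum $\ell_1$-norm
interpolation of noisy data. \emph{AISTATS}, 2022.

\bibitem{WMT} K. Wang, V. Muthukumar and C. Thrampoulidis. Benign overfitting in multiclass
classification: all roads lead to interpolation. \emph{NeurIPS}, 2021.

\end{thebibliography}

\end{document}
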